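\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{dt}[thry]{Definition}
\newtheorem{lm}[thry]{Lemma}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\cX{{\mathcal X}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Wall crossing and the range of the degree]{Wall crossing at singular points and the range of the degree of real central projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okonek and Teleman showed that the degree of a real central projection jumps by $\pm2$ when the projection crosses the wall transversally at a regular point. We compute the jump along any path through any points of the wall. We then ask how large a jump can be, which amounts to finding the range of the degree. We find this range asymptotically for the Veronese re-embeddings of every smooth real variety, and exactly for Grassmannians of 2-planes and for two families of Segre varieties. For all Pl\"ucker embeddings on which the degree is defined, we find its maximum up to a factor less than $3$. For Grassmannians of fixed rank this maximum is at least roughly the square of the degree of the Wronski map.
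\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The degree of a real map bounds from below the number of points in each regular fibre. Applied to central projections, this gives lower bounds for the number of real solutions of Schubert problems \cite{EG} and of sparse polynomial systems \cite{SS}. In contrast to the complex degree, the real degree depends on the center of the projection.

Okonek and Teleman \cite{OT} described this dependence as wall crossing. Let $X\subset\P(V)$ be a compact $m$-dimensional submanifold of a real projective space, and let $W=\R^{m+1}$. The {\it wall} $\cW_X$ consists of those $f\in\Hom(V,W)$ whose center $\P(\ker f)$ meets $X$. Once an {\it orientation parameter} $\mu$ is fixed, every $f\notin\cW_X$ defines a map $X\to\P(W)$ with a degree $\deg_\mu(f)\in\Z$. The main theorem of \cite{OT} says that this degree jumps by $\pm2$, with an explicit sign, when a smooth path crosses the wall transversally at a {\it regular} point. Such a point is a surjective $f$ whose center meets $X$ only once and contains no tangent line of $X$ there.

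This leaves two questions: what happens at the other points of the wall, and how large can the jumps be? Put $D(X,\mu):=\sup_f|\deg_\mu(f)|$, and write $D(X)$ if $X$ is connected. When $D=D(X,\mu)$ is finite, the degrees which occur are exactly $-D,-D+2,\dots,D$ \cite[Corollary 2.19]{OT}. The largest jump is then $2D$, and it occurs on a path through $f=0$. So the second question asks for $D$.

The first section contains the definitions and general estimates for $D$. In the second section we answer the first question. Below, $Y_\xi\subset V$ is the tangent space of the cone over $X$ along the line $\xi\in X$.

\medskip
\noindent{\bf Theorem A} (Wall crossing formula) {\it Let $(g_t)_{t\in[0,1]}$ be a continuous path in $\Hom(V,W)$ with $g_0,g_1\notin\cW_X$. Write $Z(g):=\{(t,\xi)\in[0,1]\times X|\ g_t(\xi)=0\}$ as a disjoint union of compact sets $C_1,\dots,C_r$. Then, with the local indices of Definition \ref{index},
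$$\deg_\mu(g_1)-\deg_\mu(g_0)=2\sum_{j=1}^r\ind(g,C_j)\ .$$
If $g$ is smooth and $C$ is one of the $C_j$, the following hold.
\begin{enumerate}
\item If $C$ is a cleanly cut out submanifold, $\ind(g,C)$ is the Euler number of the bundle on $C$ with fibres $\Hom\big(\xi,W/(g_t(Y_\xi)+\dot g_t(\xi))\big)$.
\item If $C$ is a point whose local algebra $Q$ is finite dimensional, $\ind(g,C)$ is the signature of the form $(a,b)\mapsto\varphi(ab)$ on $Q$. Here $\varphi$ is any linear form which is positive on the class of the Jacobian.
\end{enumerate}}
\medskip

Thus the center may meet $X$ in any set and with any tangency, the projection need not be surjective, and the path may touch the wall or run inside it. The proof is a short topological argument. Most of our work concerns the second question, for real algebraic $X$. Its asymptotic answer depends only on the dimension and the complex degree. Put
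$$c_m:=\vol\Big\{x\in[0,1]^m\Big|\ \frac{m-1}2\le\sum x_i\le\frac{m+1}2\Big\}\ ,$$
so that $c_1=1$, $c_2=3/4$ and $c_3=2/3$.

\medskip
\noindent{\bf Theorem B} {\it Let $X\neq\emptyset$ be the real locus of a smooth, geometrically irreducible real projective variety of dimension $m\geq1$ and degree $\delta$. Let $X_d$ be its image under the embedding by $\mathcal O(d)$. Then, uniformly in all orientation parameters $\mu$ of $X_d$,
$$D(X_d,\mu)=c_m\,\delta\, d^m+O(d^{m-1})\ .$$}

The third section treats examples, beginning with the Pl\"ucker embedding of $G_{p,q}:=G_p(\R^{p+q})$, $p,q\ge2$. It has an orientation parameter exactly when $s:=(p-1)(q-1)$ is even \cite[Section 3.2]{OT}. Write the Hilbert series of its coordinate ring as $\sum_{k=0}^sh_kt^k/(1-t)^{pq+1}$. The $h_k$ are the rectangular Narayana numbers, and $\delta=\sum h_k$ is the complex degree.

\medskip
\noindent{\bf Theorem C} {\it If $s$ is even, then
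$$2^{-s}\binom{s}{s/2}\,\delta\ \le\ D(G_{p,q})\ \le\ h_{s/2}\ .$$
The quotient of the two bounds is always less than $3$, and it is at most $\sqrt3+o(1)$ as $s\to\infty$. In particular $D(G_{p,q})$ has the order $\delta/\sqrt{pq}$. For $p=2$ the upper bound is attained:
$$D(G_{2,q})=\frac1q\binom{q}{(q-1)/2}^2\qquad (q\text{ odd})\ .$$}

For comparison, the degree of the Wronski map, computed by Eremenko and Gabrielov \cite{EG}, is at most $\delta^{1/2+o(1)}$ for fixed $p$, and it vanishes if $p$ and $q$ are odd:
$$\begin{array}{c|ccccc}
(p,q)&(2,3)&(2,5)&(2,7)&(3,3)&(3,4)\\ \hline
\delta&5&42&429&42&462\\
\text{Wronski map}&1&2&5&0&2\\
D&3&20&175&16\le D\le 20&146\le D\le190
\end{array}$$

\medskip
\noindent{\bf Theorem D} {\it For the Segre embeddings one has:
\begin{enumerate}
\item $D(\P^a\times\P^b)=\binom{(a+b)/2}{a/2}^2$ for even $a,b\ge2$. There is a line in $\Hom(V,W)$ on which the degree jumps between $-D$ and $D$ at a single point, whose center meets $X$ in $D$ points.
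\item For odd $m\geq3$, $D((\P^1)^m)$ is the number of permutations of $m$ letters with $(m-1)/2$ descents.
\end{enumerate}}
\medskip

We have not been able to decide whether $D(G_{p,q})=h_{s/2}$ also holds for $p,q\geq3$.

Several earlier results are close to ours. For curves, Kummer and Shaw \cite{KS} relate degrees of projections to linking numbers. Agostini and Kummer \cite{AK} express the degree as the signature of a matrix whose determinant is the Chow form, provided that the variety carries a symmetric Ulrich sheaf of rank one. Their formula does not say which signatures occur. The range of the degree is known for rational normal curves by the theorem of Brockett and Segal \cite{Se}. For Veronese varieties it follows from the work of Arnold \cite{Ar} and Khovanskii \cite{Kh} on the Petrovskii--Oleinik inequalities. Our upper bounds adapt the Euler--Jacobi argument of \cite{Kh}. Our lower bounds use Khovanskii's idea of arranging the points of a fibre in layers of alternating sign, and the new point is the construction of such layers. The degeneration in Section \ref{pl} is of the kind used by Soprunova and Sottile \cite{SS}, but we apply it to different projections.

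\section{Degrees of real projections}

We recall the setting of \cite[Section 2]{OT}. Let $X\subset\P(V)$ be a compact submanifold of dimension $m\geq1$, and put $n=m+1$, $W=\R^n$. Let $\hat X\subset V\setminus\{0\}$ be the cone over $X$. Its tangent spaces $Y_\xi$ form a vector bundle $Y$ of rank $n$ on $X$, which contains the tautological line bundle $\lambda$. An {\it orientation parameter} $\mu$ is an orientation of $Y$. It also orients $\hat X$. If $f\notin\cW_X$ and $\zeta$ is a regular value of the induced map $[f]:X\to\P(W)$, then
\begin{equation}\label{deg}
\deg_\mu(f)=\sum_{\xi\in[f]^{-1}(\zeta)}\sgn\det(f|_{Y_\xi})\ .
\end{equation}
This number is independent of $\zeta$ and locally constant in $f$.

For the rest of this section, $X\neq\emptyset$ is the real locus of a smooth irreducible variety $\cX\subset\P(V\otimes\C)$ defined over $\R$. Let $\delta$ be its degree, $K$ its canonical bundle and $H=\mathcal O_\cX(1)$. We write $f=(f_0,\dots,f_m)$.

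\begin{lm}\label{count}
Let $f\in\Hom(V,W)$, possibly on the wall. Let $\xi_1,\dots,\xi_r\in X$ be distinct common zeros of $f_1,\dots,f_m$ with $\varepsilon_j:=\sgn\det(f|_{Y_{\xi_j}})\ne0$. Then
$$D(X,\mu)\ge\Big|\sum\varepsilon_j\Big|-(\delta-r)\ .$$
\end{lm}
\begin{proof}
After a small general perturbation, $f$ is off the wall and $f_1,\dots,f_m$ have exactly $\delta$ common zeros on $\cX$, all simple. The zeros $\xi_j$ are nondegenerate, so they persist as real zeros with the same signs. Apply (\ref{deg}) with $\zeta=[1:0:\dots:0]$.
\end{proof}

We shall find such zeros by degenerating the cone to a union of linear spaces.

\begin{dt}
Let $M\subset V$ be an oriented $n$-dimensional submanifold and $(T_\nu)$ a sequence in $\mathrm{GL}(V)$. An oriented open subset $\Omega$ of an $n$-dimensional linear subspace of $V$ is a sheet of $(T_\nu M)$ if, on each relatively compact open subset of $\Omega$, the inclusion is a $C^1$-limit of orientation preserving local diffeomorphisms into $T_\nu M$.
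\end{dt}

\begin{lm}\label{sheets}
Let $\Omega_1,\dots,\Omega_\delta$ be sheets of $(T_\nu\hat X)$, and let $z^j\in\Omega_j$ be distinct points. Let $\Theta\in\Hom(V,W)$ map all $z^j$ to the same non-zero vector, and suppose that $\varepsilon_j:=\sgn\det(\Theta|_{T_{z^j}\Omega_j})\neq0$. If an affine function $\ell$ on $V$ vanishes at no $z^j$, then
$$D(X,\mu)\ge\Big|\sum_j\varepsilon_j\sgn\ell(z^j)\Big|\ .$$
\end{lm}
\begin{proof}
Choose coordinates on $W$ such that $\Theta=(f_0,\dots,f_m)$ and $\Theta(z^j)=(1,0,\dots,0)$. Replacing the constant term of $\ell$ by a multiple of $f_0$, we may assume that $\ell$ is linear. By the inverse function theorem there are points $z^j_\nu\in T_\nu\hat X$ tending to $z^j$ with $\Theta(z_\nu^j)=(1,0,\dots,0)$. For large $\nu$ they span distinct lines. The tangent space at $z^j_\nu$ contains $z^j_\nu$, so on it $(\ell,f_1,\dots,f_m)$ has determinant $\ell(z^j_\nu)\det\Theta$. Apply Lemma \ref{count} to $(\ell,f_1,\dots,f_m)\circ T_\nu$.
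\end{proof}

For upper bounds we use the line bundle $\Lambda:=\det(Y)^\vee=K\otimes H^n$ on $\cX$. An orientation parameter orients its real part.

\begin{pr}\label{upper}
Let $L$ be a line bundle on $\cX$ defined over $\R$. Let $\gamma$ be a real section of $\Lambda\otimes L^{-2}$ such that $\gamma a^2$ is $\mu$-positive for every non-zero real $a\in L_\xi$, $\xi\in X$. Put
$$u:=\sum_{j=0}^m(-1)^j\binom mjh^0(LH^{-j-1})\ ,\qquad u':=\sum_{j=0}^m\binom mj\sum_{0<i<m}h^i(LH^{-j-1})\ .$$
Then $D(X,\mu)\le\delta-2u+2u'$.
\end{pr}
\begin{proof}
It suffices to bound $|\deg_\mu(f)|$ for general $f$. Then $Z=\{f_1=\dots=f_m=0\}\subset\cX$ consists of $\delta$ simple points, and $f_0\gamma$ has no zero on $Z$. Let $J=\det(f|_Y)\in H^0(\Lambda)$. On the $\delta$-dimensional space of real sections of $L|_Z$ consider the nondegenerate form
$$B(a,a')=\sum_{x\in Z}\frac{\gamma aa'}{J}(x)\ .$$
A pair of conjugate points contributes a hyperbolic plane. Hence, by (\ref{deg}), the signature of $B$ is $\deg_\mu(f)$.

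Let $U$ be the space of restrictions to $Z$ of the real sections of $LH^{-1}$. For two such sections $b,b'$, the number $B(f_0b,f_0b')$ is the sum of the residues of the meromorphic $m$-form $\gamma f_0bb'/(f_1\cdots f_m)$. This sum vanishes by the residue theorem \cite[Section 5.1]{GH}. So $f_0U$ is isotropic, and $|\deg_\mu(f)|\le\delta-2\dim U$.

Now tensor the Koszul resolution of $\mathcal O_Z$ with $LH^{-1}$, and consider the spectral sequence with $E_1^{-j,i}=H^i(LH^{-j-1})^{\oplus\binom mj}$, $0\le j\le m$. The row $i=0$ has Euler characteristic $u$, and only $U\otimes\C$ survives from it. It emits no higher differentials, and it receives them only from the rows $0<i<m$. Therefore $|\dim U-u|\le u'$.
\end{proof}

\begin{co}\label{middle}
Suppose that $X$ is connected, that $\Lambda\simeq L^2$ over $\R$, and that $H^i(LH^k)=0$ for $0<i<m$ and all $k\in\Z$. If
$$\sum_{k\in\Z}h^0(LH^k)t^k=(1-t)^{-n}\sum_ka_kt^k\qquad\text{with } a_k=a_{-k}\ ,$$
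then $D(X)\le a_0$.
\end{co}
\begin{proof}
Take $\gamma=\pm1$. We have $u'=0$, $u=\sum_{k<0}a_k$ and $\delta=\sum a_k$.
\end{proof}

\section{Wall crossing at arbitrary points}

\subsection{Wall crossing jump}

Here $X$ is again any compact submanifold with an orientation parameter $\mu$. A path $g$ as in Theorem A defines the section $S_g(t,\xi)=g_t|_\xi$ of the rank $n$ bundle $\mathcal E=\Hom(\lambda,W)$ on $[0,1]\times X$. Its zero set is $Z(g)$.

Call a local parametrization $x\mapsto[v(x)]$ of $X$, together with its lift $v$, {\it admissible} if $(v,\partial_1v,\dots,\partial_mv)$ is a positive frame of $Y$. In such a chart $S_g$ is the map
$$G(t,x)=g_t(v(x))$$
from an open subset of $\R^n$ to $W$. Two admissible charts are related by $v'=c\cdot(v\circ\psi)$, where $c^n\det(d\psi)>0$. So the sign of a nondegenerate zero of a section of $\mathcal E$ is the same in all admissible charts. In the terminology of \cite{OT2}, the bundle $\mathcal E$ is relatively oriented.

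\begin{dt}\label{index}
Let $C$ be open and closed in $Z(g)$. The index $\ind(g,C)$ is the local Euler number of $S_g$ at $C$. It is the signed number of zeros, near $C$, of a transversal section which is sufficiently $C^0$-close to $S_g$.
\end{dt}

Suppose that $g$ is smooth. The {\it local algebra} at a point of $Z(g)$ is the algebra of $C^\infty$-germs modulo the components of $G$, and the {\it Jacobian} is $\det(dG)$. A submanifold $C\subset Z(g)$ is {\it cleanly cut out} if $\ker(dS_g)=T_C$ along $C$. Then $dS_g$ embeds the normal bundle $N$ of $C$ in $\mathcal E|_C$, and the cokernel $\mathcal F$ is the bundle in Theorem A(1). We orient $\mathcal F$ relatively by means of the splittings $T_C\oplus N$ of the tangent bundle and $\mathcal F\oplus N$ of $\mathcal E|_C$.

\begin{proof}[Proof of Theorem A]
Fix Euclidean norms on $V$ and $W$, and let $\Sigma$ be the set of unit vectors in $\hat X$. Orient $M=[0,1]\times\Sigma$ by the embedding $(t,v)\mapsto e^tv$ into $\hat X$. The sections of $\mathcal E$ correspond to the maps $M\to W$ which are odd in $v$, and $S_g$ corresponds to $F(t,v)=g_t(v)$.

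Every point of $\Sigma$ lies in an admissible chart with values in $\Sigma$, and then $(t,x)$ is a positive chart of $M$. Hence a nondegenerate zero $(t,[v])$ of a section gives two zeros $(t,\pm v)$ of the corresponding map, both of the same sign as $(t,[v])$. So the Brouwer degree of $F$ over $0\in W$ is $2\sum_j\ind(g,C_j)$.

This number is also the degree of $F/|F|$ on $\partial M$. On $\{1\}\times\Sigma$ a frame $(e_1,\dots,e_m)$ at $v$ is positive exactly when $(v,e_1,\dots,e_m)$ is positive in $Y$. Let $w$ be a unit vector such that $[w]$ is a regular value of $[g_1]$. Each $\xi\in[g_1]^{-1}([w])$ contains exactly one preimage of $w$ under $g_1/|g_1|$, and the local degree there is $\sgn\det(g_1|_{Y_\xi})$. By (\ref{deg}), this part of the boundary contributes $\deg_\mu(g_1)$. In the same way $\{0\}\times\Sigma$, which has the opposite orientation, contributes $-\deg_\mu(g_0)$. This proves the formula.

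(1) On a tubular neighbourhood of $C$ we can identify $\mathcal E$ with the pull-back of $\mathcal F\oplus N$ so that $S_g(c,y)=(0,y)+O(|y|^2)$. Near $C$, the linear homotopy to $(0,y)$ has no zeros outside $C$. Perturb $(0,y)$ to $(\rho(c),y)$, where $\rho$ is a small transversal section of $\mathcal F$. The zeros are those of $\rho$, with the same signs.

(2) Here $\ind(g,C)$ is the local degree of a finite smooth germ $G:(\R^n,0)\to(\R^n,0)$. By the theorem of Eisenbud--Levine and Khimshiashvili \cite{EL}, \cite{Khi}, this degree is the stated signature.
\end{proof}

In particular, let $(v,e_1,\dots,e_m)$ be a positive basis of $Y_\xi$ with $v\in\xi$. Then the index of a point $(t,\xi)\in Z(g)$ is
\begin{equation}\label{simple}
\sgn\det\big(\dot g_t(v),g_t(e_1),\dots,g_t(e_m)\big)
\end{equation}
whenever this determinant is non-zero. At a regular point of the wall we recover the jump found in \cite[Theorem 2.14]{OT}. If the center contains no tangent line, one can describe all neighbouring chambers at once.

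\begin{co}
Let $X\cap\P(\ker f)=\{\xi_1,\dots,\xi_r\}$, and suppose that $\ker f\cap Y_{\xi_j}=\xi_j$ for all $j$. On a ball around $f$ there are smooth submersions $\Delta_1,\dots,\Delta_r$ to $\R$ such that the wall is $\{\Delta_1\cdots\Delta_r=0\}$ and, off the wall,
$$\deg_\mu=\mathrm{const}+\sum_j\sgn\Delta_j\ .$$
\end{co}
\begin{proof}
Take an admissible chart centered at $\xi_j$. Choose positive coordinates $(w_0,w')$ on $W$ in which the vectors $f(\partial_iv(0))$ are the last $m$ basis vectors. For $f'$ near $f$, the map $x\mapsto y=w'(f'v(x))$ is an orientation preserving change of coordinates near $0$. Let $\Delta_j(f')$ be the value of $w_0(f'v(x))$ at $y=0$. Its differential at $f$ is $\varphi\mapsto w_0(\varphi v(0))$, and $\Delta_j(f')=0$ exactly when the center of $f'$ meets $X$ near $\xi_j$.

For a segment $g$ in a small ball, $G$ has the form $(G_0(t,y),y)$. It can be deformed to $(\Delta_j(g_t),y)$ without changing its zeros. So the part of $Z(g)$ near $\xi_j$ has index $\frac12(\sgn\Delta_j(g_1)-\sgn\Delta_j(g_0))$, and Theorem A applies.
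\end{proof}

\subsection{The size of the jumps}

Let $\cX$, $K$, $H$, $\delta$ be as in Section 1. The next lemma rests on the existence of totally real divisors on curves, which is due to Krasnov and to Scheiderer (see \cite{Sch}). We include a proof because we need simple zeros.

\begin{lm}\label{real}
For some $k\geq1$ there are real sections $x_1,\dots,x_m$ of $H^k$ with $k^m\delta$ distinct nondegenerate common zeros in $X$.
\end{lm}
\begin{proof}
By Bertini's theorem there are real linear forms $u_1,\dots,u_{m-1}$ which cut out transversally a smooth irreducible curve $\Gamma\subset\cX$ with real points. Choose $k_0\geq1$ with $N:=k_0\delta>\deg K_\Gamma$. The map
$$\Gamma(\R)^N\to\mathrm{Jac}(\Gamma)(\R)\ ,\qquad \mathbf p\mapsto\Big[\sum p_i-k_0H\Big]$$
is a submersion at tuples of distinct points, since no non-zero holomorphic differential has $N$ zeros. Torsion points are dense in a compact abelian Lie group, so some such $\mathbf p$ is mapped to a torsion point.

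Let $r$ be a large multiple of its order, and put $k=rk_0$. The analogous map on $\Gamma(\R)^{rN}$ vanishes at $(\mathbf p,\dots,\mathbf p)$ and is a submersion there. Its zero fibre is tangent to all vectors $(a_1\mathbf v,\dots,a_r\mathbf v)$ with $\sum a_l=0$. Take the $a_l$ distinct and all components of $\mathbf v$ non-zero. Moving in the fibre in this direction, we obtain a divisor of $H^k|_\Gamma$ consisting of $k\delta$ distinct real points. Since $k$ is large, it is cut out by a real section $x_m$ of $H^k$ on $\cX$.

Let $z$ be a real linear form which vanishes at none of these points. For $i<m$ and small $\eta>0$ put $x_i=\prod_{j=0}^{k-1}(u_i-j\eta z)$. Each of the $k\delta$ points gives rise to $k^{m-1}$ nondegenerate real zeros.
\end{proof}

\begin{proof}[Proof of Theorem B]
{\it Upper bound.} An orientation parameter of $X_d$ is an orientation of the real part of $KH^{nd}$, or equivalently of $KH^e$ for any $e\equiv nd$ mod $2$. For each parity there are finitely many of them. Each is given by a real section $\gamma$ of some $KH^e$ without zeros on $X$. To see this, choose $e_0$ of the right parity such that $KH^{e_0}$ is generated by real sections $\gamma_i$. Write a positive continuous section as $\sum\phi_i\gamma_i$. By the Stone--Weierstrass theorem, approximate each $\phi_i$ by $P_i(v)/|v|^{2l}$, with $P_i$ homogeneous of degree $2l$. Then $\gamma=\sum P_i\gamma_i$ will do. In particular $e$ can be bounded independently of $d$ and $\mu$.

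Apply Proposition \ref{upper} to $X_d$ with $L=H^{(nd-e)/2}$. By Serre vanishing and duality, the numbers $h^i(H^j)$ with $0<i<m$, $j\in\Z$, are bounded. Hence $u'=O(1)$. Moreover, with $y_+=\max(y,0)$,
$$u=\frac{\delta d^m}{m!}\sum_{j=0}^m(-1)^j\binom mj\Big(\frac{m-1}2-j\Big)_+^m+O(d^{m-1})\ .$$
By inclusion and exclusion, the coefficient of $\delta d^m$ is the volume of $\{x\in[0,1]^m|\ \sum x_i\le\frac{m-1}2\}$, which is $(1-c_m)/2$. Since $X_d$ has complex degree $\delta d^m$, the upper bound follows.

{\it Lower bound.} We place a copy of Khovanskii's example \cite{Kh} at each zero $\xi$ given by Lemma \ref{real}. Fix a real linear form $z$ which vanishes at none of these zeros. Then $y_i=x_i/z^k$ are local coordinates at each $\xi$. Let $\varepsilon_\xi$ be the sign of $z^{nd}dy_1\wedge\dots\wedge dy_m$ at $\xi$ with respect to $\mu$. For some $e'$ independent of $d$ and $\mu$, there is a real section $R$ of $H^{e'}$ with $(R/z^{e'})(\xi)=\varepsilon_\xi$ for all $\xi$.

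For large $d$ put $r=\lfloor(d-e')/k\rfloor$ and $b=\lfloor(m-1)r/2\rfloor$. For small $\eta>0$ define sections of $H^d$ by
$$f_0=z^{d-e'}R\prod_{l=1}^r\Big(\big(b+l-\tfrac12\big)\eta-\sum_iy_i\Big)\ ,\qquad f_i=z^d\prod_{j=0}^{r-1}(j\eta-y_i)\quad(1\le i\le m)\ .$$
Near each $\xi$, the sections $f_1,\dots,f_m$ vanish at the points $y=\eta\mathbf j$, $\mathbf j\in\{0,\dots,r-1\}^m$. Put $|\mathbf j|=\sum j_i$. The sign of $\det(f|_Y)$ at such a point is
$$(-1)^{m+|\mathbf j|}\,\sgn\prod_{l=1}^r\big(b+l-\tfrac12-|\mathbf j|\big)\ .$$
It equals $(-1)^{m+b}$ for $b\le|\mathbf j|\le b+r$, and there are $c_mr^m+O(r^{m-1})$ such $\mathbf j$. In each of the two remaining ranges the sign alternates with $j_1$, so these ranges contribute $O(r^{m-1})$. We have used $\delta(kr)^m=\delta d^m+O(d^{m-1})$ zeros, so Lemma \ref{count} gives the claim.
\end{proof}

\section{Examples}

We shall use the following identity. If $s$ is even and $a_k=a_{s-k}$, then
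\begin{equation}\label{alt}
\sum_{k=0}^s(-1)^ka_k\sgn(2k-s+1)=(-1)^{s/2}a_{s/2}\ ,
\end{equation}
because the terms with indices $k$ and $s-k$ cancel for $k\neq s/2$.

\subsection{Pl\"ucker embeddings}\label{pl}

Let $X=G_{p,q}$ and $m=pq$, and suppose that $s=(p-1)(q-1)$ is even. Give $P=\{1,\dots,p\}\times\{1,\dots,q\}$ the product order. Identify $P$ with $\{1,\dots,m\}$ row by row, so that $(r,j)$ has the label $(r-1)q+j$. The signs $<$ and $>$ below refer to labels.

The Pl\"ucker coordinates $x_I$ are indexed by the order ideals $I\subset P$. The degree $\delta$ is the number of linear extensions of $P$. These are the permutations $w=(w_1,\dots,w_m)$ for which all the sets $I_k=\{w_1,\dots,w_k\}$ are order ideals. Let $\Omega_w\subset V$ be the set of vectors whose coordinates $z_k=x_{I_k}$, $0\le k\le m$, are positive and whose other coordinates vanish. Orient it by $\sgn(w)\,dz_0\wedge\dots\wedge dz_m$.

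\begin{lm}\label{toric}
For one of the two orientation parameters and a suitable sequence $(T_\nu)$, all the $\Omega_w$ are sheets of $(T_\nu\hat X)$.
\end{lm}
\begin{proof}
Let $\kappa>0$. Consider the $p\times(p+q)$ matrix whose row $r$ has the entry $\kappa^{rj}t_{(r,1)}\cdots t_{(r,j)}$ in column $j+p+1-r$, for $0\le j\le q$, and zeros elsewhere. An ideal $I$ with row lengths $j_1\ge\dots\ge j_p$ corresponds to the minor with the columns $j_r+p+1-r$, taken in this strictly decreasing order. By the rearrangement inequality, the diagonal term is the only term of lowest order in $\kappa$. So the minor equals $\kappa^{\sum rj_r}(t^I+O(\kappa))$, where $t^I=\prod_{i\in I}t_i$.

After rescaling the coordinates, $\hat X$ therefore contains the image of a polynomial map $\Phi_\kappa(t_0,t)=\big(t_0(t^I+O(\kappa))\big)_I$. The map $\Phi_0$ is an immersion of $\R_{>0}^n$. Hence, on a given compact box and for small $\kappa$, the map $\Phi_\kappa$ is a local diffeomorphism into the rescaled cone. It either preserves or reverses orientation on the whole box.

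Now multiply $x_I$ by $\tau^{-\binom{|I|+1}2}$, where $\tau>0$. For a given $w$ substitute $t_0=z_0$ and $t_{w_k}=\tau^kz_k/z_{k-1}$. The Jacobian of this substitution has the sign of $w$. The coordinate $x_{I_k}$ of $\Phi_0$ becomes $z_k$, and every other coordinate becomes a Laurent monomial in $z$ times a positive power of $\tau$. Let $\tau\to0$, and let $\kappa\to0$ sufficiently fast. Along a subsequence the orientation behaviour of $\Phi_\kappa$ is constant, which proves the lemma.
\end{proof}

For $i\in P$ put
$$\beta_i(w):=(-1)^{\#\{j>i|\ j\text{ precedes }i\text{ in }w\}}\ .$$
Then $\sgn(w)=\prod_i\beta_i(w)$. If $i$ lies in the last row or in the first column, all larger labels lie above $i$ in $P$, so $\beta_i=1$. Let $P'$ be the set of the remaining $s$ elements. The key step is to find a fibre on which every $\beta_i$ is approximately a {\it linear} function.

\begin{pr}\label{bits}
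For every $\eta\in\{\pm1\}^{P'}$ one has $D(X)\ge|d_\eta|$, where
$$d_\eta:=\sum_w\ \prod_{i\in P'}\beta_i(w)\cdot\sgn\Big(1+\sum_{i\in P'}\eta_i\beta_i(w)\Big)\ .$$
\end{pr}
\begin{proof}
For positive numbers $\alpha_1,\dots,\alpha_m$ define $\Theta:V\to\R[y]_{\le m}\simeq W$ by
$$\Theta(x)=\sum_Ix_I\theta_I\ ,\qquad\theta_I=\prod_{i\in I}(y+\alpha_i)\prod_{i\notin I}(y-\alpha_i)\ .$$
Let $z^w\in\Omega_w$ be the point with coordinates $z_k=\alpha_{w_k}+\alpha_{w_{k+1}}$, where $\alpha_{w_0}=\alpha_{w_{m+1}}=0$. These points have distinct supports. We have $z_k=(y+\alpha_{w_{k+1}})-(y-\alpha_{w_k})$, and
$$(y+\alpha_{w_{k+1}})\,\theta_{I_k}=(y-\alpha_{w_{k+1}})\,\theta_{I_{k+1}}\qquad(0\le k<m)\ .$$
So the sum $\Theta(z^w)$ telescopes to $y(\theta_P-\theta_\emptyset)$, which is non-zero and independent of $w$.

The polynomials $\theta_{I_0},\dots,\theta_{I_m}$ are linearly independent. Indeed, suppose that $\sum_{k\ge l}a_k\theta_{I_k}=0$ with $l<m$. Dividing by $\prod_{k\le l}(y+\alpha_{w_k})$ and setting $y=-\alpha_{w_{l+1}}$ gives $a_l=0$. Their determinant is thus the value at $(\alpha_{w_1},\dots,\alpha_{w_m})$ of one polynomial which has no zeros in $\R^m_{>0}$. Its sign is therefore independent of $w$. Up to a common sign, the signs in Lemma \ref{sheets} are $\varepsilon_w=\sgn(w)$.

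Now take $\alpha_i=A^i$ with $A$ large. Put $\chi_i(I)=(-1)^{\#\{j\in I|\,j>i\}}$ if $i\in I$, and $\chi_i(I)=0$ otherwise. The linear form $b_i=\alpha_i^{-1}\sum_I\chi_i(I)x_I$ satisfies
$$b_i(z^w)=\sum_{k=1}^m\frac{\alpha_{w_k}}{\alpha_i}\big(\chi_i(I_{k-1})+\chi_i(I_k)\big)\ .$$
The terms with $w_k>i$ vanish, the term with $w_k=i$ equals $\beta_i(w)$, and the others are $O(1/A)$. Hence $b_i(z^w)\to\beta_i(w)$ as $A\to\infty$.

The numbers $1+\sum_{i\in P'}\eta_i\beta_i(w)$ are odd, hence non-zero. It remains to apply Lemmas \ref{toric} and \ref{sheets} with $\ell=1+\sum_{i\in P'}\eta_ib_i$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We use the following standard facts. One has $K=H^{-p-q}$, the bundles $H^k$ have no intermediate cohomology, and for $k\ge0$
\begin{equation}\label{hilb}
h^0(H^k)=\prod_{(i,j)\in P}\frac{k+i+j-1}{i+j-1}=\sum_{l=0}^sh_l\binom{k-l+m}{m}\ .
\end{equation}
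Moreover $h_0=1$ and $h_l=h_{s-l}$. For $p=2$ one has $h_l=\frac1q\binom ql\binom q{l+1}$. We also use that the rectangular Narayana polynomial $h(t)=\sum h_lt^l$ has only real zeros. This is proved in \cite{CYZ}, using a result of Brenti.

{\it Upper bound.} Since $\Lambda=H^s$, Corollary \ref{middle} with $L=H^{s/2}$ gives $D(X)\le h_{s/2}$.

{\it Lower bound.} We use the familiar correlation between parity and majority. For fixed $w$, the vector $(\eta_i\beta_i(w))_i$ runs through $\{\pm1\}^{P'}$ when $\eta$ does. By (\ref{alt}),
$$\sum_\eta\Big(\prod_i\eta_i\Big)d_\eta=\delta\sum_{k=0}^s(-1)^k\binom sk\sgn(2k-s+1)=\pm\,\delta\binom s{s/2}\ .$$
So $|d_\eta|\ge2^{-s}\binom s{s/2}\delta$ for some $\eta$, and Proposition \ref{bits} applies.

{\it The case $p=2$.} Here $s=q-1$ and $P'=\{2,\dots,q\}$. Take $\eta_i=(-1)^i$. Then $\eta_i\beta_i(w)=1$ exactly when $i$ has an even position in $w$. Hence $d_\eta=\pm\sum_k(-1)^ka_k\sgn(2k-s+1)$, where $a_k$ counts the linear extensions with $k$ elements of the first row in even positions.

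To compute $a_k$, encode $w$ by two subsets of $\{1,\dots,s\}$. Let $E$ consist of the $j$ with $w_{2j}$ in the first row, and $O$ of the $j$ with $w_{2j+1}$ in the second row. The pairs which occur are those for which $|E|=|O|$ and every initial segment contains at least as many elements of $E$ as of $O$. By the reflection principle,
$$a_k=\binom sk^2-\binom s{k-1}\binom s{k+1}=\frac1q\binom qk\binom q{k+1}=h_k\ .$$
Now (\ref{alt}) gives $|d_\eta|=h_{s/2}$.

{\it Comparison of the bounds.} Put $\sigma^2=\delta^{-1}\sum h_l(l-s/2)^2$. Write the two polynomials in (\ref{hilb}) in the variable $x=k+(p+q)/2$, make them monic, and compare the coefficients of $x^{m-2}$. This gives
$$-\frac{m(p^2+q^2-2)}{24}=\binom m2\sigma^2-\frac{m(m^2-1)}{24}\ ,$$
so that
$$12\sigma^2=\frac{(p^2-1)(q^2-1)}{pq-1}=s+\frac{s(p+q+2)}{s+p+q-2}\ge s+1\ .$$
The polynomial $h$ is palindromic of even degree, with negative zeros. So $h=\prod_{i=1}^{s/2}(1+\rho_it+t^2)$ with $\rho_i\ge2$. The numbers $v_i=2/(2+\rho_i)\le\frac12$ add up to $\sigma^2$, and
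$$\frac{h_{s/2}}\delta=\frac1{2\pi}\int_{-\pi}^\pi\prod_i\big(1-v_i(1-\cos\phi)\big)\,d\phi\le\frac1{2\pi}\int_{-\pi}^\pi e^{-\frac{s+1}{12}(1-\cos\phi)}\,d\phi\ .$$
Since $1-\cos\phi\ge2\phi^2/\pi^2$, the right side is at most $\sqrt{3\pi/(2(s+1))}$. By Laplace's method it is asymptotic to $\sqrt{6/(\pi(s+1))}$. On the other hand, Wallis' inequality gives $2^{-s}\binom s{s/2}\ge\sqrt{2/(\pi(s+1))}$. So the quotient of the bounds is at most $\pi\sqrt3/2<3$, and at most $\sqrt3+o(1)$.
\end{proof}

\begin{co}
If $s$ is even, there is a non-empty open set of projections of $G_{p,q}$ for which every regular real fibre has at least $\delta\sqrt{2/(\pi(s+1))}$ points.
\end{co}

\subsection{Products of two projective spaces}

\begin{proof}[Proof of Theorem D(1)]
Put $m=a+b=2N$. Then $\Lambda=\mathcal O(b,a)=L^2$ with $L=\mathcal O(b/2,a/2)$. By the K\"unneth formula, the bundles $LH^k$ have no intermediate cohomology. They have no sections for $k<-\min(a,b)/2$. For all other $k$, identity (5.28) of \cite{GKP} gives
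$$h^0(LH^k)=\binom{k+a+\frac b2}a\binom{k+b+\frac a2}b=\sum_i\binom Ni\binom N{a-i}\binom{k+i-\frac a2+m}m\ .$$
By Corollary \ref{middle}, $D\le\binom N{a/2}^2$.

Write $V=\R[y]_{\le a}\otimes\R[y]_{\le b}$. Let $f_0(u\otimes v)$ be the coefficient of $y^m$ in $uv$, and put $f_i(u\otimes v)=u(i)v(i)$ for $1\le i\le m$. The common zeros of $f_1,\dots,f_m$ correspond to the factorizations of $\Pi=\prod_{i=1}^m(y-i)$ into monic polynomials $u$, $v$ of degrees $a$, $b$. Index them by the set $I$ of roots of $u$, and let $k(I)$ be the number of odd elements of $I$.

On the connected set of monic pairs, the Jacobian of $(u,v)\mapsto uv$ is the resultant of $u$ and $v$, up to a constant sign. At $I$ the resultant is $\prod_{i\in I,\,j\notin I}(i-j)$. So, up to a common sign, $\det(f|_Y)$ has the sign $(-1)^{k(I)}$ at $I$. The linear form
$$\ell(u\otimes v)=\sum_{1\le i\le m,\ i\text{ odd}}\frac{u'(i)v(i)}{\Pi'(i)}$$
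takes the value $k(I)$ there.

Consider the line $g_t=(tf_0-\ell,f_1,\dots,f_m)$. It meets the wall only at integers $t=k$, where the center meets $X$ in the $\binom Nk\binom N{a-k}$ points with $k(I)=k$. By (\ref{simple}), these points all have the same index $\pm1$. By Theorem A, the jump at $t=a/2$ is $\pm2\binom N{a/2}^2$. In view of the upper bound, $D=\binom N{a/2}^2$, and the degrees on the two sides are $D$ and $-D$.
\end{proof}

\subsection{Products of projective lines}

For $m\geq1$ let $M_m\subset(\R^2)^{\otimes m}$ be the set of tensors $t_0(1,t_1)\otimes\dots\otimes(1,t_m)$ with $t_0\ne0$. Orient it by $t_0\,dt_0\wedge\dots\wedge dt_m$. Let $A(m,k)$ be the number of permutations of $m$ letters with $k$ descents.

\begin{lm}\label{urn}
One can index the coordinates $x_v$ of $(\R^2)^{\otimes m}$ by a set $N_m\subset\R$, divided into $m+1$ ordered classes, and choose the following data: a function $c:N_m\to\{\pm1\}$; a sequence $(T_\nu)$; a family of $m!$ distinct sets $S\subset N_m$, each with one element in every class; and subsets $E_S\subset S$. They can be chosen such that:
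\begin{enumerate}
\item Each $(\R^*)^S$ is a sheet of $(T_\nu M_m)$ for the orientation
$$-\prod_{v\in S}c(v)\prod_{v\in S\setminus E_S}\sgn(x_v)\ \bigwedge_{v\in S}dx_v\ ,$$
where the factors $dx_v$ are ordered by class.
\item $c(v)=-(-1)^{\#\{u\in E_S|\,u\ge v\}}$ for all $v\in S$.
\item Exactly $A(m,k)$ of the sets $S$ have $k+1$ elements with $c=1$.
\end{enumerate}
\end{lm}
\begin{proof}
For $m=1$ take $(x_0,x_1)=(t_0,t_0t_1)$, $S=E_S=N_1=\{0,1\}$, $c(0)=-1$ and $c(1)=1$.

To pass from $m$ to $m+1$, add a last class consisting of the numbers $v'=v+\rho$, $v\in N_m$, where $\rho>0$ is smaller than all gaps of $N_m$. Put $c(v')=-c(v)$. The new sets are $S'=S\cup\{v'\}$ for $v\in S$. Put $E_{S'}=E_S$ if $v\in E_S$, and $E_{S'}=E_S\cup\{v,v'\}$ otherwise. The count in (2) keeps its parity for the old elements, and it is smaller by one for $v'$ than for $v$. So (2) holds. Property (3) follows from the recursion
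$$A(m+1,k)=(k+1)A(m,k)+(m+1-k)A(m,k-1)\ .$$

For (1), note that $M_{m+1}=\{(x,tx)|\ x\in M_m,\ t\in\R\}$ with the product orientation. So $(T_\nu\oplus T_\nu)M_{m+1}$ approximates the sets $\{(x,tx)|\ x\in(\R^*)^S\}$. For $\eta>0$ apply the linear automorphism given on these sets by
$$y_u=(t-u)x_u\ ,\qquad y_{u'}=-\eta x_u\qquad(u\in N_m)\ .$$
Fix $v\in S$, and let $(y_u)_{u\in S'}$ vary in a compact subset of $(\R^*)^{S'}$. For small $\eta$ we can solve for $(x,t)$:
$$x_v=-y_{v'}/\eta\ ,\qquad t=v-\eta\,y_v/y_{v'}\ ,\qquad x_u=y_u/(t-u)\quad(u\in S\setminus\{v\})\ .$$
The coordinates outside $S'$ tend to $0$ in $C^1$ as $\eta\to0$. Letting $\nu\to\infty$ sufficiently fast, we find that $(\R^*)^{S'}$ is a sheet.

It remains to compute its orientation. The Jacobian of $((x_u)_{u\in S},t)\mapsto(y_u)_{u\in S'}$ is $-y_{v'}\prod_{u\in S\setminus\{v\}}(t-u)$. For $u\notin E_S$, $u\neq v$, the factor $t-u$ turns $\sgn x_u$ into $\sgn y_u$. By (2), the product of the factors $t-u$ with $u\in E_S\setminus\{v\}$ has the sign $c(v)$ if $v\in E_S$, and the sign $-c(v)$ otherwise. In the first case the orientation acquires the factor $-c(v)\sgn y_{v'}=c(v')\sgn y_{v'}$. In the second case $-\sgn y_{v'}$ cancels $\sgn x_v$, and the orientation acquires the factor $c(v')$. In both cases this is (1) for $S'$.
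\end{proof}

\begin{proof}[Proof of Theorem D(2)]
Put $s=m-1$. Then $\Lambda=H^s$ and $\delta=m!$. The bundles $H^k$ have no intermediate cohomology, and
$$\sum_{k\geq0}h^0(H^k)t^k=\sum_{k\geq0}(k+1)^mt^k=(1-t)^{-m-1}\sum_{k=0}^sA(m,k)t^k\ .$$
Since $A(m,k)=A(m,s-k)$, Corollary \ref{middle} gives $D\le A(m,s/2)$.

On $M_m\subset\hat X$ an orientation parameter is given by $\pm t_0^m\,dt_0\wedge\dots\wedge dt_m$. Since $m$ is odd, we may assume that this is the orientation used in Lemma \ref{urn}. Let $z^S$ be the indicator vector of $S$. Let the components of $\Theta$ be the sums of the coordinates over the $m+1$ classes. Then $\Theta(z^S)=(1,\dots,1)$. If $S$ has $k+1$ elements with $c=1$, then $\varepsilon_S=(-1)^k$, and $\ell=1+\sum c(v)x_v$ takes the value $2k-s+1$ at $z^S$. Lemma \ref{sheets} and (\ref{alt}) give $D\ge A(m,s/2)$.
\end{proof}

\end{document}
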